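# A single-integral ELSV formula for weighted double Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Do, Karev, Lewański and Moskovsky expressed double Hurwitz numbers as alternating sums of Chiodo integrals over several moduli spaces. We replace this sum by one integral of Chern classes over a Hassett space. Our formula holds more generally for double Hurwitz numbers with arbitrary completed cycles, with polynomial weights, and with inverse-polynomial weights. These include all strictly and weakly monotone double Hurwitz numbers. We also obtain a formula on $\overline{\mathcal M}_{g,n}$ that directly implies the polynomiality theorem, answering two questions of those authors.

## 1. Introduction

### 1.1 The numbers

Fix $\varepsilon\in\{0,1,-1\}$ and polynomials $P(y)=\sum_{k=1}^r p_ky^k$ and $Q(z)=\sum_{j=1}^d q_jz^j$. Put
$$G=e^{P}\quad(\varepsilon=0),\qquad G=1+P\quad(\varepsilon=1),\qquad G=(1-P)^{-1}\quad(\varepsilon=-1).$$
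Let $\hat G=G$ if $\varepsilon=\pm1$, and $\hat G(y)=\exp\big(\hbar^{-1}\int_{y-\hbar/2}^{y+\hbar/2}P\big)$ if $\varepsilon=0$. With Schur functions written in power sums, define for $\mu\in\mathbb Z_{>0}^n$, $n\ge1$,
$$h_{g;\mu}=[\hbar^{2g-2}]\,\partial_{T_{\mu_1}}\!\cdots\partial_{T_{\mu_n}}\log\sum_{\sigma}s_\sigma(T/\hbar)\,s_\sigma(q/\hbar)\prod_{\square\in\sigma}\hat G(\hbar\,\mathrm{content}(\square))\Big|_{T=0}.$$
The *weighted double Hurwitz number* $H^\varepsilon_g(\mu,\lambda,\nu)$ is the coefficient of $q_\lambda p_\nu$ in $h_{g;\mu}$. By homogeneity it vanishes unless $|\lambda|=|\mu|$ and $|\nu|=2g-2+n+\ell(\lambda)$.

- For $\varepsilon=0$ it counts covers with profiles $\mu,\lambda$ and completed $(\nu_j+1)$-cycles. Up to factorials, these are the stationary Gromov–Witten invariants of $\mathbb P^1$ relative to two points [OP]. For $P=sy$, $h_{g;\mu}$ is the number $DH_{g,n}(\mu)$ of [BDKLM].
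- For $\varepsilon=1$ and $\varepsilon=-1$, the case $\nu=(1,\dots,1)$ gives the strictly and the weakly monotone double Hurwitz numbers.

### 1.2 Previous results

The paper [BDKLM] proves polynomiality, topological recursion and an ELSV-type formula for $DH_{g,n}$. The first two results were extended to all the numbers above in [BDKS]. The best ELSV-type formulas known to me are the following.

- **$\varepsilon=0$, $r=1$.** Extending [ELSV], the paper [JPT] gives a single integral when any two parts of $\lambda$ smaller than $d$ have sum at most $d$. Theorem 1.5 of [BDKLM] removes this condition, at the cost of an alternating sum over tuples of partitions. Section 1.5 there asks for a formula on $\overline{\mathcal M}_{g,n}$, and for one that implies polynomiality.
- **$\varepsilon=0$, any $r$.** Zvonkine's formula, proved in [DKPS], gives a single integral when $\lambda=(d,\dots,d)$ and $\nu=(r,\dots,r)$. Deformations of this case are studied in [BKL]. They lead to sums of Chiodo integrals, and to vanishing relations for such sums.
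- **$\varepsilon=\pm1$.** Formulas exist for single weakly monotone numbers [ALS, DK] and for 2-orbifold strictly monotone numbers [BG]. Already the weakly monotone orbifold case is listed as unknown in [BDKLM, §1.1].

The recent formula of [ABDKS] concerns a different family of weights.

### 1.3 The class

Put $R=dr$, $\rho=R-\varepsilon$ and $\eta=-\varepsilon R/\rho$. We exclude the one case $\rho=0$; this loses nothing, since $d$ may be increased. Cohomology is rational, and we write $c(V;u)=\sum_i u^ic_i(V)$.

Let $J=J_1\sqcup J_2$ be a finite set, with an integer $\lambda_j$ for each $j\in J_1$ and an integer $\nu_j$ for each $j\in J_2$. Put $b_j=d-\lambda_j$ on $J_1$ and $b_j=-d\nu_j$ on $J_2$. A subscript $S\subseteq J$, as in $b_S$ or $\lambda_S$, denotes the sum over the relevant elements of $S$.

Let $\mathfrak M_{g,n|J}$ be the Artin stack of connected nodal genus $g$ curves with smooth marked points $D_1,\dots,D_n$ (*heavy*) and $E_j$, $j\in J$ (*light*). Light points may coincide with each other, and no other coincidences are allowed. Hassett's space $\overline{\mathcal M}_{g,n|J}$, with weight $1$ on heavy points and very small weight on light points, is a smooth proper open substack [H].

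Let $K=\omega(\sum D_i)$. Given *labels* $a_i\in\mathbb Z/R$, represented in $\{1,\dots,R\}$, consider roots
$$L^{\otimes R}\cong K^{d}\Big(-\sum_i a_iD_i+\sum_j b_jE_j\Big)$$
on twisted curves with stabiliser of order $R$ at each node. When the right side has degree divisible by $R$, these roots form a smooth stack that is proper and flat of degree $R^{2g-1}$ over $\mathfrak M_{g,n|J}$ [C1]. Let $\mathrm{av}$ be the push-forward divided by this degree. Put
$$L'=L\otimes K\Big(\sum_{J_2}E_j\Big),\qquad M_1=L^{r}\Big(\sum_{J_2}\nu_jE_j\Big),\qquad M_0=M_1\otimes K^{-1}\Big(-\sum_{J_1}E_j\Big).$$
Thus $M_0^d\cong\mathcal O(-\sum a_iD_i-\sum\lambda_jE_j)$. Let $\pi_!$ be the derived push-forward along the universal curve, and $\mathbb E$ the Hodge bundle. Define
$$\Omega_g(a|J)=\mathrm{av}\ \frac{c(\pi_!M_1;d)\;c(\pi_!L';\eta)\;c(\mathbb E;\varepsilon)}{c(\pi_!M_0;d)\;c(\pi_!L;R)},$$
and set it to zero when there are no roots. For $\varepsilon=0$, $r=1$ and $J_2=\emptyset$, this is simply $\mathrm{av}\,c(-\pi_!M_0;d)$.

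### 1.4 New results

Let $\lambda'$ be a partition with $\ell$ parts, all less than $d$. Let $\nu'$ be a partition with $k$ parts, all less than $r$. Let $J_1$ and $J_2$ index their parts. Put
$$A=\frac{|\mu|-|\lambda'|}{d},\qquad B=\frac{2g-2+n+\ell+A-|\nu'|}{r}.\tag{1}$$
For a positive integer $\mu$ put
$$f(\mu)=\frac{(\mu-\varepsilon)(\mu-2\varepsilon)\cdots(\mu-m\varepsilon)}{\rho^m\,m!},\qquad m=\lfloor\mu/R\rfloor .$$

**Theorem A.** *Assume $2g-2+n>0$, or $(g,n)=(0,2)$ and $J\neq\emptyset$. Assume $A,B\in\mathbb Z$. If $A,B\ge0$, then for $\lambda=\lambda'\cup(d^A)$ and $\nu=\nu'\cup(r^B)$,*
$$H^\varepsilon_g(\mu,\lambda,\nu)=\frac{R^{1-k}\,\rho^{\,g-1+k+B}}{d^{\,2g-2+n+\ell}\,|\mathrm{Aut}\,\lambda'|\,|\mathrm{Aut}\,\nu'|}\ \prod_{i=1}^nf(\mu_i)\int_{\overline{\mathcal M}_{g,n|J}}\frac{\Omega_g(-\mu|J)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.$$
*If $A<0$ or $B<0$, the integral vanishes.*

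So for $2g-2+n>0$, every number $H_g^\varepsilon(\mu,\lambda,\nu)$ is one integral, for every choice of $d\ge\max\lambda$ and $r\ge\max\nu$. For $\varepsilon=0$ the novelty is that a single geometric class replaces the sums of [BDKLM, BKL]. For $\varepsilon=\pm1$ I know of no earlier formula by characteristic classes beyond special cases such as those in §1.2.

For example, take $g=n=r=1$, $d=2$, $\lambda'=(1)$ and $\mu$ odd. The values in the last column below agree with direct computation from characters.

| $\varepsilon$ | integral | sample value |
|---|---|---|
| $0$ | $\mu(\mu-1)/24$ | $H_1^0(3,(2,1),1^3)=3/2$ |
| $-1$ | $(\mu-1)(3\mu+1)/72$ | $H_1^{-1}(3,(2,1),1^3)=5$ |
| $1$ | $(\mu-1)(\mu-3)/24$ | $H_1^{1}(5,(2,2,1),1^4)=1$ |

For the second theorem take $\varepsilon=0$, $r=1$ and $s=q_d=1$; general $s,q_d$ are recovered by rescaling. Let $A_{\mu,j}=j[z^{\mu-j}]e^{\mu Q(z)}$, as in [BDKLM]. Let $\varphi:\overline{\mathcal M}_{g,n|J}\to\overline{\mathcal M}_{g,n}$ forget the light points. Expanding powers of $Q$ at $z=\infty$, put
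$$F_c(\mu)=\frac1c\sum_{j=1}^{c}\big([z^j]Q^{c/d}\big)A_{\mu,j},\qquad
\Theta_g(\mathbf c)=\sum_{\lambda'}\frac{d^{\,g+(|\mathbf c|-|\lambda'|)/d}\,q_{\lambda'}}{|\mathrm{Aut}\,\lambda'|}\,\varphi_*\Omega_g(-\mathbf c\,|\lambda').$$
Here $\lambda'$ ranges over partitions with parts less than $d$.

**Theorem B.** *Only the finitely many $\lambda'$ with $\sum_j(d-\lambda'_j)\le d(g-1+n)$ contribute to $\Theta_g$. For $2g-2+n>0$,*
$$DH_{g,n}(\mu)=\sum_{\mathbf c\in\{1,\dots,d\}^n}\ \prod_{i=1}^nF_{c_i}(\mu_i)\int_{\overline{\mathcal M}_{g,n}}\frac{\Theta_g(\mathbf c)}{\prod_i(1-\mu_i\psi_i)}.$$

The classes $\Theta_g(\mathbf c)$ do not depend on $\mu$. The polynomiality theorem of [BDKLM] follows at once, with degree at most $3g-3+n$ and coefficients in $\mathbb Q[q_1,\dots,q_{d-1}]$. We deduce Theorem B from Theorem A by geometry alone. Neither theorem addresses the Goulden–Jackson–Vakil conjecture on Picard varieties.

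**Method.** We expand both sides of Theorem A over set partitions of $J$ and match the terms. On the Hurwitz side we deform a symmetric spectral curve, an idea taken from [BDKLM]. On the geometric side we prove a wall-crossing formula modelled on those of Ross–Ruan [RR] and Zhou [Z] in Landau–Ginzburg theory.

## 2. Wall-crossing

In this section the integers $\lambda_j,\nu_j$ are arbitrary.

**Lemma 2.1.** *Under a map gluing two curves at a separating node, $\Omega_g(a|J)$ pulls back to $\Omega_{g'}(a',c\,|J')\otimes\Omega_{g''}(a'',-c\,|J'')$. Here $c$ is the unique label for which roots exist on the first curve.*

*Proof.* We use two observations.

(i) The bundle $M_1\otimes M_0^{-1}$ is trivial along each heavy section. So twisting $M_0$ and $M_1$ by the same multiple of a heavy section does not change $\pi_!M_1-\pi_!M_0$.

(ii) Representing a label $a_i$ by $0$ instead of $R$ replaces $L,L'$ by $L(D_i),L'(D_i)$. These restrict to torsion bundles on $D_i$. Together with (i), this shows that $\Omega$ is unchanged.

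A root on the glued curve induces roots on the two sides, with opposite labels in $\{0,\dots,R-1\}$ at the node. This is a bijection on isomorphism classes. By the normalisation sequence, $\pi_!$ of each of the four bundles is the sum of the contributions of the two sides, up to the fibre at the node and up to twists as in (i). The fibre at the node is torsion. The Hodge bundle also splits. The map between the stacks of roots has constant degree, so the claim holds up to a constant factor. That factor is $1$, because each $\Omega$ has constant term $1$. ∎

For $\emptyset\ne S\subseteq J$, let $\mathfrak T_S\subset\mathfrak M_{0,1|S}$ be the locus of smooth curves. Then
$$\mathfrak T_S=[\mathbb A^S/\mathrm{Aff}]=[\mathbb A^{|S|-1}/\mathbb G_m],\qquad H^*(\mathfrak T_S)=\mathbb Q[v],\quad v=\psi_1 .$$
The open subset where the light points do not all coincide is $\mathbb P^{|S|-2}$, with hyperplane class $v$. Roots exist exactly when the heavy label is $a\equiv-c_S$, where
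$$c_S=d-b_S\pmod R .$$
Define
$$I_S(v)=\Omega_0(-c_S|S)\big|_{\mathfrak T_S},\qquad \tau_S(v)=\big[v^{1-|S|}I_S(v)\big]_+,$$
where $[\ ]_+$ keeps the non-negative powers of $v$.

We compute $I_S$, with the convention $\prod_{i=i_0}^{i_1}=1/\prod_{i=i_1+1}^{i_0-1}$ when $i_1<i_0-1$. If a line bundle $M$ has degree $N$ and $c_1(M|_{D_1})=\alpha v$, then $\pi_!M(-(N+1)D_1)=0$. Hence
$$c(\pi_!M;u)=\prod_{i=0}^N\big(1+u(\alpha+i)v\big).$$
Let $\ell=|S\cap J_1|$, $k=|S\cap J_2|$ and $\delta=(b_S-d-a)/R$. The bundles $L,L'$ have $\alpha=a/R$ and degrees $\delta$ and $\delta+k-1$. The bundles $M_0,M_1$ have $\alpha=a/d$ and degrees $-(a+\lambda_S)/d$ and $\ell-1-(a+\lambda_S)/d$. Therefore
$$I_S(v)=\frac{\prod_{i=1}^{\ell-1}\big(1+(di-\lambda_S)v\big)\ \prod_{i=0}^{\delta+k-1}\big(1-\frac\varepsilon\rho(a+Ri)v\big)}{\prod_{i=0}^{\delta}\big(1+(a+Ri)v\big)}.\tag{2}$$

For $w\in(0,1)^J$ with $2g-2+n+w_J>0$, let $\overline{\mathcal M}_w\subset\mathfrak M_{g,n|J}$ be the Hassett space with light weights $w$. We write $\Omega_g(a)$ for $\Omega_g(a|\emptyset)$.

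**Proposition 2.2.** *Suppose no $w_S$ equals $1$. Let $\Psi$ be a polynomial in $\psi_1,\dots,\psi_n$. Then*
$$\int_{\overline{\mathcal M}_w}\Omega_g(a|J)\,\Psi=\sum_{\Pi}\int_{\overline{\mathcal M}_{g,n+|\Pi|}}\Omega_g\big(a,(c_S)_{S\in\Pi}\big)\,\Psi\prod_{S\in\Pi}\tau_S(-\psi_S).$$
*The sum is over set partitions $\Pi$ of $J$ whose blocks all satisfy $w_S<1$. In particular, for $\overline{\mathcal M}_{g,n|J}$ all set partitions occur.*

*Proof.* Take weights for which exactly one subset $S$ has $w_S=1$. Let $\mathfrak U\subset\mathfrak M_{g,n|J}$ be the open substack defined by two conditions:

- coinciding points have total weight at most $1$;
- $K(\sum w_jE_j)$ has positive degree on every component, except possibly on a rational tail carrying exactly the points $S$.

Let $\iota:\mathfrak D\to\mathfrak U$ be the smooth divisor where this tail is present. Its complement is the Hassett space $M_-$ in which the points of $S$ may coincide. Contracting the tail gives a retraction $\mathrm{st}:\mathfrak U\to M_-$, which preserves the heavy $\psi$-classes.

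Let $\Delta\subset M_-$ be the locus where the points of $S$ coincide. It is the Hassett space with light points $J\setminus S$ and one more heavy point, whose cotangent class we call $\psi$. We have $\mathfrak D=\Delta\times\mathfrak T_S$, and its normal bundle has class $-\psi-v$.

The class $\Omega-\mathrm{st}^*\Omega$ vanishes on $M_-$. By the Gysin sequence it equals $\iota_*\gamma$ for some $\gamma\in H^*(\Delta)[[v]]$. Put $\Omega'=\Omega_g(a,c_S|J\setminus S)$. Restricting to $\mathfrak D$ and using Lemma 2.1 gives
$$\Omega'\,I_S(v)-\Omega|_\Delta=-(v+\psi)\gamma .$$
Setting $v=-\psi$, and then dividing by $v+\psi$, we get
$$\Omega|_\Delta=\Omega'\,I_S(-\psi),\qquad \gamma=-\Omega'\,\frac{I_S(v)-I_S(-\psi)}{v+\psi}.\tag{3}$$

If $|S|=1$, then $\Delta=M_-$ and $\tau_S=I_S$. Applying the first identity of (3) to each light point in turn proves the proposition when all $w_j>1/2$.

If $|S|\ge2$, the Hassett space $M_+$ on the side $w_S>1$ is open in $\mathfrak U$. It maps birationally to $M_-$ and meets $\mathfrak D$ in $\Delta\times\mathbb P^{|S|-2}$. The coefficient of $v^{|S|-2}$ in $\gamma$ is $-\Omega'\tau_S(-\psi)$. Hence
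$$\int_{M_-}\Omega\,\Psi-\int_{M_+}\Omega\,\Psi=\int_\Delta\Omega'\,\Psi\,\tau_S(-\psi).$$
By induction on $|J|$, the right side is the sum of those terms in the proposition in which $S$ is a block. So both sides of the proposition change by the same amount across each wall. The set of allowed weights is convex, which completes the proof. ∎

## 3. The Hurwitz side

### 3.1 Reformulation

Set $q_d=p_r=1$, and let $t$ be the vector of the remaining coefficients of $P$ and $Q$. For $S\subseteq J$ put
$$\partial_S=\prod_{j\in S\cap J_1}\partial_{q_{\lambda_j}}\prod_{j\in S\cap J_2}\partial_{p_{\nu_j}}\Big|_{t=0}.$$
Then $\partial_Jh_{g;\mu}$ equals $|\mathrm{Aut}\,\lambda'|\,|\mathrm{Aut}\,\nu'|\,H_g^\varepsilon(\mu,\lambda,\nu)$ if $A,B\ge0$, and it is zero otherwise. Put
$$C_{g,n}=R\rho^{g-1}\Big(\frac{\rho^{d/R}}{d}\Big)^{2g-2+n},\qquad N_S=\rho^{b_S/R}\,d^{-|S\cap J_1|}\Big(\frac\rho R\Big)^{|S\cap J_2|},\qquad e(\mu)=\rho^{\mu/R}f(\mu).$$
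We have $RB=d(2g-2+n)+b_J+|\mu|$, and $f(\mu)$ never vanishes. So Theorem A is equivalent to
$$\partial_Jh_{g;\mu}=C_{g,n}N_J\prod_ie(\mu_i)\int_{\overline{\mathcal M}_{g,n|J}}\frac{\Omega_g(-\mu|J)}{\prod_i(1-\mu_i\psi_i)}.\tag{4}$$

### 3.2 Two cited theorems

Put $y_t=Q(z)$, $X_t=z/G(Q(z))$ and $x_t=\log X_t$. With $W=P(Q(z))$, which is monic of degree $R$,
$$\mathrm dx_t=\frac{1+\varepsilon W-zW'}{1+\varepsilon W}\,\frac{\mathrm dz}{z}.$$
At $t=0$ the numerator is $1-\rho z^R$. So for small $t$ there are $R$ simple critical points, and $\mathrm dy_t\ne0$ at each.

**Topological recursion** ([BDKS, §1.3, Family I]). *The series*
$$\omega_{g,n}=\sum_\mu h_{g;\mu}\prod_i\mathrm d\big(X_i^{\mu_i}\big)+\delta_{g,0}\delta_{n,2}\frac{\mathrm dX_1\,\mathrm dX_2}{(X_1-X_2)^2},\qquad X_i=X_t(z_i),$$
*are the expansions at $0$ of the topological recursion differentials of $(\mathbb P^1,x_t,y_t)$.*

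Explicitly, the $\omega_{g,n}$ are symmetric and rational, with $\omega_{0,1}=y\,\mathrm dx$ and $\omega_{0,2}=\mathrm dz_1\mathrm dz_2/(z_1-z_2)^2$. The others have poles only at critical points. Near each critical point, with local involution $z\mapsto\bar z$ and $I=\{z_2,\dots,z_n\}$, the following are holomorphic functions of $x$:
$$\mathcal L_{g,n}=\frac{\omega_{g,n}(z,I)+\omega_{g,n}(\bar z,I)}{\mathrm dx},$$
$$\mathcal Q_{g,n}=\frac1{\mathrm dx^2}\Big(\omega_{g-1,n+1}(z,\bar z,I)+\sum_{g_1+g_2=g,\ I_1\sqcup I_2=I}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\bar z,I_2)\Big).$$

At a critical point $\alpha$ choose a coordinate $\zeta$ with $x=x(\alpha)-\zeta^2/2$. For a meromorphic germ $\phi=\sum\phi_i\zeta^i$, define its formal Laplace transform
$$\hat\phi_\alpha(v)=\sum_{i\in\mathbb Z}(2i+1)!!\,\phi_{2i+1}(-v)^i .$$
Since $\partial_x=-\zeta^{-1}\partial_\zeta$ and $(2i+1)!!\,(-2i-3)!!=(-1)^{i+1}$, we have
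$$\widehat{\partial_x\phi}=v^{-1}\hat\phi,\qquad \operatorname{Res}_\alpha\phi\chi\,\mathrm dx=[v^{-2}]\,\hat\phi_\alpha(-v)\hat\chi_\alpha(v).\tag{5}$$
The second identity requires the even parts of $\phi$ and $\chi$ to be holomorphic.

Let $\xi^\alpha$ be a rational function whose only pole is at $\alpha$, with principal part $-1/\zeta$. Put $U_{\alpha\beta}(v)=v\,(\widehat{\xi^\alpha})_\beta(v)$. For a series $\gamma(v)=\exp(-\sum_{m\ge1}s_m(-v)^m)$, write $\kappa[\gamma]=\exp(\sum s_m\kappa_m)$.

**Graph sum** ([E], [DOSS]; see also [LPSZ, §3]). *For $2g-2+n>0$, $\omega_{g,n}$ is a sum over stable graphs $\Gamma$ and over colourings of their vertices by critical points. Each term is $|\mathrm{Aut}\,\Gamma|^{-1}$ times the integral over $\overline{\mathcal M}_\Gamma$ of the product of the following factors.*

- *A vertex of type $(g',n')$ and colour $\beta$ gives $\hat y_\beta(0)^{2-2g'-n'}\,\kappa[\hat y_\beta/\hat y_\beta(0)]$.*
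- *The leg $i$, at a vertex of colour $\beta$, gives $\sum_{\alpha}\sum_{m\ge0}U_{\alpha\beta}(-\psi_i)\,\psi_i^m\,\mathrm d\partial_x^m\xi^\alpha(z_i)$.*
- *An edge between colours $\beta,\beta'$ gives $\big(\delta_{\beta\beta'}-\sum_\alpha U_{\alpha\beta}(-\psi)U_{\alpha\beta'}(-\psi')\big)/(\psi+\psi')$.*

### 3.3 The one-point function

Let $S\subseteq J$. In this subsection $\mu$ is a single large integer, and $\ell,k,A,B$ are the numbers in (1) for the set $S$ and $(g,n)=(0,1)$. We have
$$[X_t^\mu]y_t=\frac1\mu\operatorname{Res}_0z^{-\mu}G(Q)^\mu\,\mathrm dQ,\qquad G(y)^\mu=\sum_\nu\frac{p_\nu\,y^{|\nu|}}{|\mathrm{Aut}\,\nu|}\prod_{i=0}^{\ell(\nu)-1}(\mu-i\varepsilon).$$
Also $\mu^{-1}\operatorname{Res}_0z^{-\mu}Q^N\mathrm dQ=[z^\mu]Q^{N+1}/(N+1)$. It follows that $\partial_S[X_t^\mu]y_t$ vanishes unless $\mu\equiv c_S \pmod R$, and in that case
$$\partial_S[X_t^\mu]y_t=\frac{(A+\ell-1)!}{A!\,B!}\prod_{i=0}^{B+k-1}(\mu-i\varepsilon).\tag{6}$$

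Now let $S\neq\emptyset$ and put $v=1/\mu$ in (2). With $m=\lfloor\mu/R\rfloor$ we have $\mu+a=R(m+1)$ and $\delta=B-m-1$. Hence
$$I_S(1/\mu)=\frac{(A+\ell-1)!}{A!}\Big(\frac d\mu\Big)^{\ell-1}\cdot\frac{m!}{B!}\Big(\frac\mu R\Big)^{B-m}\cdot\prod_{i=m+1}^{B+k-1}\frac{R(\mu-i\varepsilon)}{\rho\mu}.$$
Since $C_{0,1}N_S\,e(\mu)=R^{1-k}\rho^{k+B-1}d^{1-\ell}f(\mu)$, comparison with (6) gives
$$\partial_S[X_t^\mu]y_t=C_{0,1}N_S\,e(\mu)\,\mu^{|S|-1}I_S(1/\mu).\tag{7}$$
This identity links the two sides of Theorem A.

## 4. The symmetric curve $t=0$

In this section $x,y,X$ refer to $t=0$, so that
$$\partial_x=\frac{1+\varepsilon z^R}{1-\rho z^R}\,z\partial_z .$$
The critical points are $\theta z_*$, where $z_*=\rho^{-1/R}$ and $\theta^R=1$. We choose $\zeta=\sqrt\rho\,\log(z/\theta z_*)+\cdots$ at $\theta z_*$, and we write $\hat\phi$ for the transform at $z_*$. We say that $\phi$ has *character* $j$ if $\phi(\theta z)=\theta^j\phi(z)$. Its transform at $\theta z_*$ is then $\theta^j\hat\phi$.

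For $0\le j<R$ put $\xi_j=(z/z_*)^j/(1-\rho z^R)$, and read the index modulo $R$. For $\mu\equiv j$,
$$[X^\mu]\xi_j=\rho^{j/R}\,[z^{\mu-j}]\,G(z^d)^{\mu-\varepsilon}=e(\mu).\tag{8}$$

Let $\mathcal A=\mathbb C[z,(1+\varepsilon z^R)^{-1}]$ and $\mathcal V=\sum_{m\ge0}\partial_x^m\mathcal A$. Elements of $\mathcal V$ have holomorphic even part at each critical point. The functions $\partial_xz^j$, $1\le j\le R$, span $(1-\rho z^R)^{-1}\mathcal A$ modulo $\mathcal A$. Hence $(1-\rho z^R)^{-1}\mathcal A\subset\mathcal V$.

**Lemma 4.1.** *If $\phi\in\mathcal V$ has character $j$, then as $\mu\to\infty$ with $\mu\equiv j$ there is a full asymptotic expansion*
$$[X^\mu]\phi\sim\frac R{\sqrt{2\pi}}\,X(z_*)^{-\mu}\mu^{-3/2}\,\hat\phi(1/\mu).$$

*Proof.* Applying $\partial_x$ multiplies both sides by $\mu$, so we may assume $\phi\in\mathcal A$. For large $\mu$, the form $X^{-\mu}\mathrm d\phi$ is holomorphic on $0<|z|\le z_*$. Thus
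$$[X^\mu]\phi=\frac1{2\pi\mathrm i\mu}\oint_{|z|=z_*}X^{-\mu}\mathrm d\phi .$$
On this circle $|X|^{-1}$ is proportional to $|e^{z^R}|$, $|1+z^R|$ or $|1-z^R|^{-1}$. It is therefore maximal exactly at the $R$ critical points, which contribute equally. The saddle point method now gives the claim, because
$$\frac1{2\pi\mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}e^{\mu\zeta^2/2}\,\mathrm d(\zeta^{2m+1})=\frac{(2m+1)!!\,(-1/\mu)^m}{\sqrt{2\pi\mu}}.\qquad∎$$

**Proposition 4.2.** *For $2g-2+n>0$, the differentials at $t=0$ are*
$$\omega^0_{g,n}=C_{g,n}\sum_{a\in(\mathbb Z/R)^n}\ \sum_{m_1,\dots,m_n\ge0}\ \int_{\overline{\mathcal M}_{g,n}}\Omega_g(a)\prod_i\psi_i^{m_i}\cdot\prod_i\mathrm d\partial_x^{m_i}\xi_{-a_i}(z_i).$$

For $\varepsilon=0$ this is the theorem of [LPSZ], whose strategy we follow.

*Proof.* With $\mathsf B_m$ the Bernoulli polynomials, put
$$\beta_u(s)=\exp\Big(-\sum_{m\ge1}\frac{\mathsf B_{m+1}(s)}{m(m+1)}(uv)^m\Big).$$
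Then $\beta_u(0)=\beta_u(1)$ and $\beta_{-u}(s)\,\beta_u(1-s)=1$. For $0\le a\le R$ define
$$\gamma_a(v)=\frac{\beta_R(a/R)}{\beta_\eta(a/R)\,\beta_\varepsilon(1)},\qquad \gamma_*(v)=\frac{\beta_R(d/R)}{\beta_\eta(1+d/R)\,\beta_\varepsilon(1)}.$$
The series $\gamma_a$ depends only on $a$ modulo $R$, and
$$\gamma_a(v)\,\gamma_{-a}(-v)=1.\tag{9}$$

*Step 1: the class.* Chiodo's formula [C2] states that if $M^R\cong K^{Rs}(-\sum a_iD_i)$, then for $m\geq1$,
$$(m+1)!\,\mathrm{ch}_m(\pi_!M)=\mathsf B_{m+1}(s)\kappa_m-\sum_i\mathsf B_{m+1}\big(\tfrac{a_i}R\big)\psi_i^m+\frac R2\sum_{c=0}^{R-1}\mathsf B_{m+1}\big(\tfrac cR\big)\,j_{c*}\frac{\psi^m-(-\psi')^m}{\psi+\psi'}.$$
Here $j_c$ is the boundary map with label $c$ on the first branch.

For $J=\emptyset$, the bundles $M_0$ and $M_1=M_0\otimes K$ are $d$-th roots with the same labels and with $s=0$ and $s=1$. Their contributions to $\Omega$ cancel. The bundles $L$ and $L'$ have $s=d/R$ and $s=1+d/R$. The Hodge bundle is the case of first roots with $s=1$.

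We exponentiate as in [JPPZ, Corollary 4]. This writes $\Omega_g(a)$ as a sum over stable graphs with labels modulo $R$ on the half-edges. The labels are $a_i$ on the legs, are opposite across each edge, and sum to $d(2g'-2+n')$ at a vertex of type $(g',n')$. The coefficient is $R^{-h^1(\Gamma)}/|\mathrm{Aut}\,\Gamma|$, and the vertex, leg and edge factors are
$$\kappa[\gamma_*],\qquad\gamma_{a_i}(-\psi_i),\qquad\frac{1-\gamma_c(-\psi)\gamma_{-c}(-\psi')}{\psi+\psi'}.$$

*Step 2: the transforms.* Put $m=(\mu-j)/R$ and $B=(\mu-d)/R$. By (8), and by (6) with $S=\emptyset$, we have up to constant factors:

| | $\varepsilon=0$ | $\varepsilon=1$ | $\varepsilon=-1$ |
|---|---|---|---|
| $[X^\mu]\xi_j$ | $\dfrac{\mu^m}{m!}$ | $\dfrac{(\mu-1)!}{m!\,(\mu-m-1)!}$ | $\dfrac{(\mu+m)!}{m!\,\mu!}$ |
| $[X^\mu]y$ | $\dfrac{\mu^{B-1}}{B!}$ | $\dfrac{(\mu-1)!}{B!\,(\mu-B)!}$ | $\dfrac{(\mu+B-1)!}{B!\,\mu!}$ |

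By Stirling's formula, for $u>0$ the ratio of $1/(\mu/u-s)!$ to its leading term has asymptotic series $\beta_u(s)$ at $v=1/\mu$. So the two rows have asymptotic series $\gamma_j$ and $\gamma_*$. For $\varepsilon=1$ this uses $\beta_{-u}(s)\beta_u(1-s)=1$. Lemma 4.1, together with the leading Laurent coefficients of $\xi_j$ and $y$, now gives
$$\hat\xi_j=\frac{\sqrt\rho}R\,v^{-1}\gamma_j(v),\qquad\hat y=\frac{d\,z_*^d}{\sqrt\rho}\,\gamma_*(v).\tag{10}$$

*Step 3: comparison.* We index the critical points by $\theta$ and take $\xi^\theta=\rho^{-1/2}\sum_j\theta^{-j}\xi_j$. Then $U_{\theta\theta'}=R^{-1}\sum_j(\theta'/\theta)^j\gamma_j$. The vertex, leg and edge factors of the graph sum in §3.2 become
$$\Big(\frac{d\,z_*^d\,\theta^d}{\sqrt\rho}\Big)^{2-2g'-n'}\kappa[\gamma_*],\qquad\rho^{-1/2}\sum_{a,m}\theta^a\gamma_a(-\psi_i)\,\psi_i^m\,\mathrm d\partial_x^m\xi_{-a},$$
$$\frac1R\sum_c\Big(\frac\theta{\theta'}\Big)^c\,\frac{1-\gamma_c(-\psi)\gamma_{-c}(-\psi')}{\psi+\psi'}.$$
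Summing over the colour of a vertex gives a factor $R$ and imposes the congruence of Step 1. The constants multiply to
$$R^{1-h^1(\Gamma)}\rho^{-n/2}\Big(\frac{\sqrt\rho}{d\,z_*^d}\Big)^{2g-2+n}=R^{-h^1(\Gamma)}C_{g,n}.$$
The two graph sums therefore agree term by term. ∎

## 5. Deformation and proof of Theorem A

Consider the ray $st$, $0\le s\le1$, for small $t$. A dot denotes $\partial_s$ at fixed $z$. Let $\nabla$ be the derivative in $s$ at fixed $x(z_1),\dots,x(z_n)$. It equals $\partial_s$ minus the Lie derivative, in each variable, along
$$V=\frac{\dot x}{x'}\,\partial_z=-\frac{z\dot W}{1+\varepsilon W-zW'}\,\partial_z .$$
Since $\deg(z\dot W)\le R$, this vector field is holomorphic on $\mathbb P^1$ away from the critical points.

Fix small discs around the points $\theta z_*$. The form $\nabla\omega_{0,1}=\dot y\,\mathrm dx-\dot x\,\mathrm dy$ is holomorphic on them; let $\Phi$ be a primitive. Put $\Lambda(\omega)=\frac1{2\pi\mathrm i}\oint\Phi\,\omega$, where the integral is in the last variable and over the boundaries of all the discs.

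The next lemma is the variational formula of [EO]. We include a proof because $x$ has moving logarithmic singularities.

**Lemma 5.1.** *For $2g-2+n\ge0$, $\ \nabla\omega_{g,n}=\Lambda\,\omega_{g,n+1}$.*

*Proof.* Put $\Upsilon_{g,n}=\nabla\omega_{g,n}-\Lambda\omega_{g,n+1}$. By Cauchy's formula, $\Upsilon_{0,1}=0$ inside the discs. For $2g-2+n\ge0$, $\Upsilon_{g,n}$ is rational with poles only at critical points. For $(0,2)$ this holds because the Lie derivative of $\omega_{0,2}$ is $\mathrm d_1\mathrm d_2\frac{V(z_1)-V(z_2)}{z_1-z_2}$, which is regular on the diagonal.

We use induction on $2g-2+n$. Take $z$ near a critical point and $z_2,\dots,z_n$ outside the discs. Both $\nabla\mathcal L_{g,n}-\Lambda\mathcal L_{g,n+1}$ and $\nabla\mathcal Q_{g,n}-\Lambda\mathcal Q_{g,n+1}$ are holomorphic in $z$. By the Leibniz rule and the induction hypothesis, they equal
$$\frac{\Upsilon_{g,n}(z)+\Upsilon_{g,n}(\bar z)}{\mathrm dx}\qquad\text{and}\qquad\frac{y(\bar z)\Upsilon_{g,n}(z)+y(z)\Upsilon_{g,n}(\bar z)}{\mathrm dx}.$$
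Hence $(y(z)-y(\bar z))\Upsilon_{g,n}(z)/\mathrm dx$ is holomorphic. Both $y(z)-y(\bar z)$ and $\mathrm dx$ have simple zeros, so $\Upsilon_{g,n}$ has no pole at the critical point. It is thus a holomorphic form on $\mathbb P^1$, and so it is zero. ∎

From now on $x,X$ again refer to $t=0$. Define $Z_t(z)$, near $z=0$ and near the boundary circles, by $X_t(Z_t(z))=X(z)$ and $Z_0(z)=z$. Put $\tilde\omega_{g,n}=Z_t^*\omega_{g,n}$ and $\tilde y=y_t\circ Z_t$. Pull-back by $Z_{st}$ turns $\nabla$ into $\partial_s$, so Lemma 5.1 becomes
$$\partial_s\tilde\omega_{g,n}=\dot{\mathcal F}\,\tilde\omega_{g,n+1},\qquad\text{where}\quad\mathcal F(\omega)=\frac1{2\pi\mathrm i}\oint\omega(z)\int^z(\tilde y-y_0)\,\mathrm dx .$$
This system has a unique power series solution with the given values at $s=0$. By symmetry of the $\omega_{g,n}$, that solution is
$$\tilde\omega_{g,n}=\sum_{m\ge0}\frac1{m!}\,\mathcal F^{\otimes m}\omega^0_{g,n+m}.$$
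Put $Y_S=\partial_S\tilde y$. Applying $\partial_J$ and integrating by parts, we obtain
$$\partial_J\tilde\omega_{g,n}=\sum_\Pi\Big(\bigotimes_{S\in\Pi}\mathcal F_S\Big)\omega^0_{g,n+|\Pi|},\qquad\mathcal F_S(\mathrm d\phi)=-\sum_\theta\operatorname{Res}_{\theta z_*}\phi\,Y_S\,\mathrm dx.\tag{11}$$
Here $\Pi$ ranges over all set partitions of $J$.

It remains to compute $\mathcal F_S$. By Lagrange inversion,
$$\tilde y=y_t+\sum_{m\ge1}\frac1{m!}\,\partial_x^{m-1}\big((x-x_t)^m\,\partial_xy_t\big).$$
The Taylor coefficients of $x-x_t$ in $t$ lie in $\mathcal A$, so $Y_S\in\mathcal V$. Moreover $[X^\mu]Y_S=\partial_S[X_t^\mu]y_t$, so $Y_S$ has character $c_S$. By (7), (8) and Lemma 4.1,
$$\hat Y_S(v)=C_{0,1}N_S\,v^{1-|S|}I_S(v)\,\hat\xi_{c_S}(v).$$

By rotational symmetry, $\mathcal F_S(\mathrm d\partial_x^m\xi_{-c})=0$ unless $c\equiv c_S$. In that case (5), (9) and (10) give
$$\mathcal F_S(\mathrm d\partial_x^m\xi_{-c_S})=-R\,[v^{-2}]\,(-v)^{-m}\hat\xi_{-c_S}(-v)\hat Y_S(v)=\frac\rho R\,C_{0,1}N_S\,(-1)^m[v^m]\,v^{1-|S|}I_S(v).$$
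Therefore
$$\sum_{m\ge0}\psi^m\,\mathcal F_S(\mathrm d\partial_x^m\xi_{-c_S})=\frac d{\rho^{d/R}}\,N_S\,\tau_S(-\psi).\tag{12}$$

Insert Proposition 4.2 and (12) into (11). We have $C_{g,n+1}\,d\,\rho^{-d/R}=C_{g,n}$ and $\prod_{S\in\Pi}N_S=N_J$. Extracting the coefficient of $\prod_i\mathrm d(X(z_i)^{\mu_i})$ by means of (8) gives
$$\partial_Jh_{g;\mu}=C_{g,n}N_J\prod_ie(\mu_i)\sum_\Pi\int_{\overline{\mathcal M}_{g,n+|\Pi|}}\frac{\Omega_g(-\mu,(c_S)_{S\in\Pi})\prod_{S\in\Pi}\tau_S(-\psi_S)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.$$
By Proposition 2.2, the sum over $\Pi$ is the integral in (4). This proves Theorem A. ∎

## 6. Proof of Theorem B

Now $\varepsilon=0$, $r=1$ and $R=\rho=d$.

**Finiteness.** The $d$-th power of a section of $M_0$ is a regular function vanishing at $D_1$. So $M_0$ has no sections on any fibre. Hence $-\pi_!M_0$ is a vector bundle, of rank
$$g-1+\frac{\sum a_i+|\lambda'|}d\le g-1+n+\frac{|\lambda'|}d .$$
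The map $\varphi$ has relative dimension $\ell$, so $\varphi_*\Omega=0$ unless this rank is at least $\ell$. This gives the stated bound.

**Passing to $\overline{\mathcal M}_{g,n}$.** For a function $u$ of $\lambda'$, put
$$\langle u\rangle=\sum_{\lambda'}\frac{d^{-|\lambda'|/d}\,q_{\lambda'}}{|\mathrm{Aut}\,\lambda'|}\,u(\lambda').$$
This exponential generating series turns sums over splittings of the light points into products. Formula (4) reads
$$DH_{g,n}(\mu)=d^g\prod_ie(\mu_i)\,\Big\langle\int_{\overline{\mathcal M}_{g,n|J}}\frac{\Omega_g(-\mu|J)}{\prod_i(1-\mu_i\psi_i)}\Big\rangle .$$

Let $\bar\psi_i=\varphi^*\psi_i$. Then $\psi_i-\bar\psi_i$ is the sum, over non-empty $U\subseteq J$, of the divisors $\overline{\mathcal M}_{0,2|U}\times\overline{\mathcal M}_{g,n|J\setminus U}$ with $D_i$ on the first factor. For $i=1,\dots,n$ in turn, we apply Lemma 2.1 and the identity
$$\frac1{1-\mu_i\psi_i}=\frac1{1-\mu_i\bar\psi_i}\Big(1+\frac{\mu_i(\psi_i-\bar\psi_i)}{1-\mu_i\psi_i}\Big).$$
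The result is
$$DH_{g,n}(\mu)=d^g\sum_{\mathbf c}\prod_i\mathsf S_{c_i}(\mu_i)\int_{\overline{\mathcal M}_{g,n}}\frac{\langle\varphi_*\Omega_g(-\mathbf c\,|\,\cdot\,)\rangle}{\prod_i(1-\mu_i\psi_i)},\qquad \mathsf S_c(\mu)=e(\mu)\,\langle\Sigma_\bullet(\mu,c)\rangle .$$
Here $\Sigma_\emptyset(\mu,c)$ is $1$ if $\mu\equiv c\pmod d$ and $0$ otherwise, and for $U\ne\emptyset$,
$$\Sigma_U(\mu,c)=\mu\int_{\overline{\mathcal M}_{0,2|U}}\frac{\Omega_0(-\mu,c\,|U)}{1-\mu\psi_1}.$$
It remains to show that $\mathsf S_c=d^{c/d}F_c$.

**Evaluating $\mathsf S_c$.** Formula (2) becomes
$$I_S(v)=\prod_{m=1}^{\lfloor\lambda_S/d\rfloor}\big(1+(a-dm)v\big).$$
For every positive $\mu\equiv\lambda_S\pmod d$ it follows that
$$e(\mu)\,I_S(1/\mu)=d^{\lambda_S/d}\,\frac{\mu^A}{A!},\qquad A=\frac{\mu-\lambda_S}d,\tag{13}$$
where $1/A!=0$ for $A<0$.

Add an auxiliary light point $0$ with $\lambda_0=j\in\{1,\dots,d\}$. For a set $T$ of ordinary light points, define $i$ by $\lambda_T+j=d|T|+i$. Then $i\le j$ and $c_{T\cup0}\equiv i$. The polynomial $I_{T\cup0}$ has degree at most $|T|$, so $\tau_{T\cup0}$ is a constant:
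$$\tau_{T\cup0}=\prod_{m=0}^{|T|-1}(-i-dm)\quad\text{if }i\ge1,\qquad\tau_{T\cup0}=0\quad\text{if }i\le0.\tag{14}$$
Up to powers of $d$, these are the signed Pochhammer symbols in [BDKLM, Theorem 1.5]. That theorem is thus the expansion of this case of Theorem A by Proposition 2.2.

Let $S\neq\emptyset$ and $\mu\equiv\lambda_S+j\pmod d$. Apply Proposition 2.2 with $(g,n)=(0,1)$, light points $S\cup0$, and equal weights slightly larger than $1/(|S|+1)$. The Hassett space is $\mathbb P^{|S|-1}\subset\mathfrak T_{S\cup0}$, and
$$\mu\int_{\mathbb P^{|S|-1}}\frac{I_{S\cup0}(v)}{1-\mu v}=\mu^{|S|}I_{S\cup0}(1/\mu)-\tau_{S\cup0}.$$
On the other side of Proposition 2.2, all set partitions with at least two blocks occur. Group them by the block $T\cup0$ containing $0$. Then resum the other blocks, using Proposition 2.2 for $(g,n)=(0,2)$. This gives
$$\mu^{|S|}I_{S\cup0}(1/\mu)=\sum_{T\sqcup U=S}\tau_{T\cup0}\;\Sigma_U(\mu,c_{T\cup0}).$$
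The identity is trivial for $S=\emptyset$, and its right side vanishes when $\mu\not\equiv\lambda_S+j$.

Multiply by $e(\mu)$ and apply $\langle\ \rangle$. By (13), the left side becomes $d^{j/d}[z^{\mu-j}]e^{\mu Q}$. By (14) and the binomial theorem, the sets $T$ with a given $i$ contribute $d^{(j-i)/d}[z^{-j}]Q^{-i/d}$. Hence
$$\frac{A_{\mu,j}}j=\sum_{i=1}^j\big([z^{-j}]Q^{-i/d}\big)\,d^{-i/d}\,\mathsf S_i(\mu).$$
This triangular system is inverted by the identity
$$\sum_j\frac jc\,\big([z^j]Q^{c/d}\big)\big([z^{-j}]Q^{-i/d}\big)=\frac1c\,[z^{-1}]\,Q^{-i/d}\,\partial_zQ^{c/d}=\delta_{ci}.$$
Therefore $d^{-c/d}\,\mathsf S_c(\mu)=F_c(\mu)$, which proves Theorem B. ∎
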